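\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TV}{\mathrm{Tot.Var.}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[A short proof of SBV regularity for genuinely nonlinear systems]{A short proof of SBV regularity for genuinely nonlinear systems of conservation laws in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35B65}
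\keywords{Conservation laws; SBV regularity; front tracking; decay of waves.}

\begin{document}

\begin{abstract}
Bianchini and Caravenna showed that a small BV entropy solution of a strictly hyperbolic, genuinely nonlinear system $u_t+f(u)_x=0$ belongs to $\SBV(\R)$ at all but countably many times. We give a short proof that takes from the general theory only the basic properties of the front-tracking construction.

The proof rests on one inequality. Up to interactions and cancellations, the negative waves contained in $M$ very short intervals at one time are carried by $2M$ shocks at a later time. A negative Cantor part therefore increases the total strength of the strongest shocks, which is bounded. The same inequality, read backward in time, controls the positive Cantor part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{E:CP}
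\begin{cases}
u_t+f(u)_x=0,\\
u(0,\cdot)=\bar u,
\end{cases}
\qquad u:\R^+\times\R\to\Omega\subset\R^N,\quad f\in C^2(\Omega;\R^N),
\end{equation}
where the system is strictly hyperbolic, every characteristic field is genuinely nonlinear or linearly degenerate, and $\bar u$ has small total variation. The entropy solution is the limit of the front-tracking approximations \cite{Bressan}.

Genuine nonlinearity spreads positive waves and focuses negative waves into shocks, and both effects destroy a Cantor part of $u_x$. Ambrosio and De Lellis \cite{AD} made this precise for uniformly convex scalar laws: $u(t)$ is locally a special function of bounded variation except at countably many times. Robyr \cite{Robyr} treated scalar balance laws, and Dafermos \cite{Dafermos} self-similar solutions of systems. The theorem for \eqref{E:CP} is due to Bianchini and Caravenna \cite{BC}.

Their proof handles the positive waves by the decay estimate of Bressan and Colombo \cite{BCol}, \cite[Theorem~10.3]{Bressan}. For the negative waves it splits the fronts of the approximations into a jump part and a continuous part by means of two thresholds, and identifies the limits of the two parts through the structure theorem \cite[Theorem~10.4]{Bressan}. It then shows that each part solves a transport equation with a measure source, and balances them on regions bounded by generalized characteristics, with a case analysis of the boundary fluxes. The extensions to general fluxes \cite{BY} and to balance laws \cite{ACM} follow this scheme, and we know of no other proof for systems.

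Here we count shocks instead of classifying them. Fix a genuinely nonlinear family, and let $S^\nu_M(t)$ be the total strength of its $M$ strongest shocks in the approximation $u^\nu(t)$. Proposition~\ref{P:main} says, up to small errors, that for $t<s$
\begin{multline}\label{E:rough}
\big\{\text{net negative waves in $M$ intervals at time $t$}\big\}\\
\le S^\nu_{2M}(s)+C\,\frac{\text{total length}}{s-t}
+C\big\{\text{interaction and cancellation in $[t,s]$}\big\}.
\end{multline}
We apply this to intervals covering the negative Cantor part at time $t$, together with one-point intervals at the strongest shocks. The number of intervals does not depend on $\nu$, so it plays no role for the bounded function
\[
S(t)=\sup_M\ \limsup_{\nu\to\infty}S^\nu_M(t).
\]
We find that the negative Cantor mass at time $t$ is at most $S(s)-S(t)$ plus the last term of \eqref{E:rough}, and these bounds telescope. We never need to know whether $S(t)$ is the strength of the shocks of the limit $u(t)$. For this reason the thresholds, the structure theorem and the transport equations all drop out. The decay of positive waves is not assumed either: what is needed is \eqref{E:rough} for $u^\nu(-t,-x)$. The outcome is \cite[Theorem~1.1]{BC}, in the following quantitative form, which is implicit in that paper.

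\begin{theorem}\label{T:SBV}
Assume that the system in \eqref{E:CP} is strictly hyperbolic, that all its characteristic fields are genuinely nonlinear, and that $\bar u$ is small in $\BV(\R;\Omega)$. Then the Cantor parts $D^cu(t)$ of the space derivatives of the entropy solution satisfy
\[
\sum_{t>0}|D^cu(t)|(\R)\le C\,\TV(\bar u).
\]
In particular, $u(t)\in\SBV(\R;\Omega)$ for all $t$ outside an at most countable set.
\end{theorem}

Several ideas below are borrowed. The conversion of the Cantor part into jumps is the mechanism of \cite{AD,BC}, and the plan of following negative waves forward and positive waves backward is that of \cite{BC}. The differential inequality for the distance between two curves of one family, corrected for the waves of the other families, goes back to \cite{GL,BCol}. Our correction is a weight of the type used in \cite{BLY}. Discarding the waves that do not survive a time interval is familiar from Liu's wave tracing \cite{Liu}. What this note adds is the use of $S$, and the functional \eqref{E:Psi}, which proves \eqref{E:rough} in both time directions without generalized characteristics or boundary fluxes.

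\subsection{Structure of the paper}
Section~\ref{S:prel} fixes the notation. Section~\ref{S:arg} states the main estimate (Theorem~\ref{T:est}) and deduces Theorem~\ref{T:SBV} from it. Section~\ref{S:ft} lists the properties of front tracking that we use. Section~\ref{S:est} proves the main estimate, first for the approximations and then in the limit.

\section{Preliminary notions}\label{S:prel}

Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of $Df$, let $r_1,\dots,r_N$ be unit right eigenvectors, and let $l_1,\dots,l_N$ be the dual basis. They are $C^1$ functions of $u$. Since the data are small, all the states we meet lie in a closed ball $\mathcal U\subset\Omega$ on which the ranges of the $\lambda_j$ are disjoint. Throughout, $i$ is the index of a genuinely nonlinear field, oriented so that
\begin{equation}\label{E:GN}
\nabla\lambda_i\cdot r_i\ge k>0\qquad\text{on }\mathcal U.
\end{equation}
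The other fields may be genuinely nonlinear or linearly degenerate. The letter $C$ denotes constants that depend only on $f$ and $\mathcal U$, and the smallness required of $\TV(\bar u)$ depends on the same data. We write $|B|$ for the Lebesgue measure of $B\subset\R$, and $I^\circ$ for the interior of an interval $I$.

\subsection{Wave measures}
The derivative $Du(t)$ of $u(t)\in\BV(\R)$ is the sum of an absolutely continuous part, an atomic part, and the Cantor part $D^cu(t)$, which is singular and has no atoms. By definition, $u(t)\in\SBV$ when $D^cu(t)=0$; see \cite{AFP}. Taking $u(t)$ right continuous, we define the $i$-th wave measure
\[
v_i(t)=l_i(u(t))\cdot Du(t).
\]
Its non-atomic part is denoted by $v_{i,\cont}(t)$, and the positive and negative parts of the latter by $v^\pm_{i,\cont}(t)\ge0$. The singular part of $v_{i,\cont}(t)$ is $l_i(u(t))\cdot D^cu(t)$.

\section{The SBV regularity argument}\label{S:arg}

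The regularity follows from the next estimate. The function $S$ and the measure $\mu$ are defined in Section~\ref{S:ft}, and the proof is given in Section~\ref{S:est}.

\begin{theorem}\label{T:est}
Assume \eqref{E:GN}. There are a function $S\ge0$ and a measure $\mu\ge0$ on $(0,\infty)$, with
\[
\sup S+\mu\big((0,\infty)\big)\le C\,\TV(\bar u),
\]
such that for all $0<t<s$ and all Borel sets $B\subset\R$
\begin{align}
v^-_{i,\cont}(t)(B)&\le S(s)-S(t)+C\Big\{\frac{|B|}{s-t}+\mu([t,s])\Big\},\label{E:neg}\\
v^+_{i,\cont}(s)(B)&\le C\Big\{\frac{|B|}{s-t}+\mu([t,s])\Big\}.\label{E:pos}
\end{align}
\end{theorem}

\begin{corollary}\label{C:one}
Under \eqref{E:GN} one has $\sum_{t>0}|l_i(u(t))\cdot D^cu(t)|(\R)\le C\,\TV(\bar u)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{C:one} and Theorem~\ref{T:SBV}]
Take any times $0<t_0<t_1<\dots<t_{n+1}$, and a Borel set $B$ with $|B|=0$ that carries $D^cu(t_1),\dots,D^cu(t_n)$. For $1\le h\le n$, use \eqref{E:neg} on $[t_h,t_{h+1}]$ and \eqref{E:pos} on $[t_{h-1},t_h]$:
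\[
|l_i(u(t_h))\cdot D^cu(t_h)|(\R)=|v_{i,\cont}(t_h)|(B)\le S(t_{h+1})-S(t_h)+C\mu([t_{h-1},t_{h+1}]).
\]
The sum over $h$ is at most $\sup S+3C\mu((0,\infty))$. Since $t_1,\dots,t_n$ are arbitrary, the corollary follows.

If all fields are genuinely nonlinear, the identity $D^cu=\sum_i(l_i(u)\cdot D^cu)\,r_i(u)$ gives the bound of Theorem~\ref{T:SBV}. A summable family has at most countably many nonzero terms.
\end{proof}

\begin{remark}
Theorem~\ref{T:est} also yields the decay estimate \cite[Theorem~3.1]{BC}. Indeed, \eqref{E:neg} with $B=\emptyset$ shows that the bounded function $S$ has bounded pointwise variation. Hence $S(s)-S(t)\le\mu'([t,s])$ for a finite measure $\mu'\ge0$, and
\[
|v_{i,\cont}(t)|(B)\le C\big\{|B|/\tau+(\mu+\mu')([t-\tau,t+\tau])\big\},\qquad 0<\tau<t.
\]
\end{remark}

\section{Recalls on front tracking}\label{S:ft}

The facts in this section belong to the existence proof by front tracking; see \cite[Definition~7.1, Lemma~7.2 and Sections~7.2--7.4]{Bressan} or \cite{BJ}. They are the only results on conservation laws that we use.

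There are piecewise constant functions $u^\nu$, uniformly Lipschitz in time for the $L^1$ distance, such that $u^\nu(t)\to u(t)$ in $L^1_\loc(\R)$ for every $t$. Each $u^\nu$ jumps along finitely many segments $x=x_\alpha(t)$, the \emph{fronts}. For $t>0$, fronts begin, end and meet only at \emph{interaction points}, which are finitely many and occur at distinct times. A front $\alpha$ has left and right states $u_\alpha^-,u_\alpha^+$, a family $j_\alpha\in\{1,\dots,N+1\}$ and a size $\sigma_\alpha\neq0$. Its \emph{strength} is $|\sigma_\alpha|$, and it is called positive or negative according to the sign of $\sigma_\alpha$. The negative $i$-fronts are shocks, the positive ones are rarefaction fronts, and the family $N+1$ consists of the non-physical fronts. Let $V_j^{\nu,\pm}(t)$ be the total strength of the positive, respectively negative, $j$-fronts at time $t$.

The following properties hold with some $V\le C\,\TV(\bar u)$, some $c>0$ depending only on the system, and a sequence $0<\eps_\nu\to0$. We may assume $V\le1$.

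\begin{itemize}
\item[(F1)] At each time $\sum_\alpha|\sigma_\alpha|\le V$. If $j_\alpha\le N$, then
\[
|u_\alpha^+-u_\alpha^--\sigma_\alpha r_{j_\alpha}(u^-_\alpha)|\le C\sigma_\alpha^2 .
\]
The non-physical fronts have size $|u_\alpha^+-u_\alpha^-|$ and total strength at most $\eps_\nu$.
\item[(F2)] If $j_\alpha<j_\beta$, then $\dot x_\alpha+c\le\dot x_\beta$.
\item[(F3)] A negative $i$-front satisfies the approximate Lax inequalities
\begin{equation}\label{E:Lax}
\lambda_i(u^+_\alpha)-\eps_\nu\le\dot x_\alpha\le\lambda_i(u^-_\alpha)+\eps_\nu .
\end{equation}
A positive $i$-front satisfies $\sigma_\alpha\le\eps_\nu$ and $|\dot x_\alpha-\lambda_i(u^\pm_\alpha)|\le\eps_\nu$.
\item[(F4)] At most one positive $i$-front enters an interaction point, since rarefaction fronts of one family do not collide. The $i$-fronts that leave it, if any, are either a single negative front or all positive.
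\item[(F5)] The upward jumps of each function $t\mapsto V_j^{\nu,\pm}(t)$ add up to at most $CV^2$.
\end{itemize}
Property (F5) is Glimm's estimate: each upward jump is at most $C$ times the decrease of the interaction potential, which is nonnegative, nonincreasing, and initially at most $V^2$.

\begin{remark}
The construction is usually written for smooth $f$. As in \cite{BC}, we use it for $f\in C^2$. The wave curves then have the form $u+\sigma R_j(u,\sigma)$ with $R_j$ Lipschitz and $R_j(u,0)=r_j(u)$, which suffices for (F1) and for the quadratic interaction estimates behind (F5). Nothing below needs more regularity.
\end{remark}

At a time $t$ without interactions we set
\[
v^\nu_t=\sum_{j_\alpha=i}\sigma_\alpha\delta_{x_\alpha(t)},\qquad
w^\nu_t=\sum_{j_\alpha\ne i}|\sigma_\alpha|\delta_{x_\alpha(t)},\qquad
\rho^\nu_t=|v^\nu_t|+w^\nu_t .
\]
Let $S^\nu_M(t)$ be the total strength of the $M$ strongest negative $i$-fronts, or of all of them if there are fewer than $M$. We extend $S^\nu_M$ to interaction times by right continuity. Let $\mu^\nu$ be the measure on $(0,\infty)$ that gives each interaction time $\tau$ the mass
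\[
\mu^\nu(\{\tau\})=\sum_{j=1}^{N+1}\Big(|\Delta V_j^{\nu,+}(\tau)|+|\Delta V_j^{\nu,-}(\tau)|\Big),
\]
where $\Delta F(\tau)=F(\tau+)-F(\tau-)$. The variation of a nonnegative step function is at most its initial value plus twice the sum of its upward jumps. By (F5), $\mu^\nu$ therefore has mass at most $CV$. We pass once and for all to a subsequence along which $\mu^\nu$ converges weakly$^*$, and define
\begin{equation}\label{E:Smu}
\mu=\lim_{\nu\to\infty}\mu^\nu,\qquad S(t)=\sup_M\ \limsup_{\nu\to\infty}S_M^\nu(t).
\end{equation}
Then $0\le S\le V$ and $\mu((0,\infty))\le CV$, as required in Theorem~\ref{T:est}.

\section{Main estimate}\label{S:est}

In Sections~\ref{Ss:int} and~\ref{Ss:approx} the approximation is fixed and we omit the index $\nu$. Thus $u,\mu,\eps$ stand there for $u^\nu,\mu^\nu,\eps_\nu$.

\subsection{Waves in an interval}\label{Ss:int}
For an interval $I$, possibly a single point, we measure the net amount of positive or negative $i$-waves in $I$ by
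\begin{equation}\label{E:g}
g^\pm_t(I)=\pm v_t(I)-C_0\big(|v_t|(I^\circ)\big)^2 .
\end{equation}
The constant $C_0$ is fixed by the next lemma.

\begin{lemma}\label{L:exp}
There are $C_0,C_1>0$, depending only on the system, with the following property. Let $t$ be a time without interactions, let $J=(a,b)$, and put $u_a=u(t,a+)$, $u_b=u(t,b-)$. Then
\begin{equation}\label{E:lin}
|l_i(u_a)\cdot(u_b-u_a)-v_t(J)|\le C\big(\rho_t(J)^2+\eps\big),
\end{equation}
and, for either sign,
\begin{equation}\label{E:speed}
g^\pm_t(J)\ge0\quad\Longrightarrow\quad
\pm\big(\lambda_i(u_b)-\lambda_i(u_a)\big)\ge k\,g_t^\pm(J)-C_1w_t(J).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be a point of the segment $[u_a,u_b]$. All values of $u(t)$ on $J$ are within $C\rho_t(J)$ of $\xi$. Summing (F1) over the fronts in $J$ gives
\[
\Big|u_b-u_a-\sum_{x_\alpha\in J,\ j_\alpha\le N}\sigma_\alpha r_{j_\alpha}(\xi)\Big|\le C\rho_t(J)^2+\min\{\eps,w_t(J)\}.
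\]
For \eqref{E:lin}, take $\xi=u_a$ and multiply by $l_i(u_a)$. For \eqref{E:speed}, choose $\xi$ such that $\lambda_i(u_b)-\lambda_i(u_a)=\nabla\lambda_i(\xi)\cdot(u_b-u_a)$. Since $\rho_t(J)^2\le2|v_t|(J)^2+2w_t(J)$, we get
\[
\big|\lambda_i(u_b)-\lambda_i(u_a)-(\nabla\lambda_i\cdot r_i)(\xi)\,v_t(J)\big|\le C_1\big(|v_t|(J)^2+w_t(J)\big).
\]
Set $C_0=C_1/k$. If $g_t^\pm(J)\ge0$, then $\pm v_t(J)\ge0$, and \eqref{E:GN} gives \eqref{E:speed}.
\end{proof}

We set $\kappa=2C_1/c$, and take $\TV(\bar u)$ so small that $\kappa V\le1$.

\subsection{The approximate estimate}\label{Ss:approx}
Two shocks that enclose a net amount of negative waves approach each other at a proportional rate. If they are close, the waves must soon leave the gap between them. Apart from interactions and cancellations, they can do so only by joining one of the two shocks. The next proposition quantifies this.

\begin{proposition}\label{P:main}
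Let $0<t<s$ be times without interactions, and let $I_1,\dots,I_M$ be disjoint compact intervals, possibly single points. Put
\[
R=\frac1{s-t}\sum_m|I_m|+\mu([t,s])+M\eps .
\]
Then
\begin{align}
\sum_m g^-_t(I_m)&\le S_{2M}(s)+CR,\label{E:negnu}\\
\sum_m g^+_s(I_m)&\le CR.\label{E:posnu}
\end{align}
\end{proposition}

\begin{proof}
\emph{1) Reflection.}
Let $\tilde u(\tau,x)=u(t+s-\tau,-x)$ for $\tau\in[t,s]$. Each front of $u$ gives a front of $\tilde u$ with the same speed and with left and right states exchanged. We assign to it the same family and the opposite size. Then $\tilde g^\mp_\tau(-I)=g^\pm_{t+s-\tau}(I)$, and $\mu([t,s])$ is unchanged. The bound $V$ on the total strength, (F2) and \eqref{E:speed} remain valid for $\tilde u$. Moreover, both $u$ and $\tilde u$ have the following properties.
\begin{itemize}
\item[(a)] Negative $i$-fronts satisfy \eqref{E:Lax}.
\item[(b)] At most one negative $i$-front leaves an interaction point.
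\item[(c)] If negative $i$-fronts both enter and leave an interaction point at time $\tau$, then the positive $i$-fronts that leave it have total strength at most $\mu(\{\tau\})$.
\end{itemize}
Here (a) comes from (F3) and (b) from (F4). In the situation of (c), (F4) says for $u$ that no positive $i$-front leaves. For $\tilde u$ it says that none enters, so the strength that leaves is $\Delta V_i^+(\tau)$.

We shall prove \eqref{E:negnu} using only these common properties. The negative $i$-fronts of $\tilde u$ have strength at most $\eps$, so \eqref{E:negnu} for $\tilde u$ and the intervals $-I_m$ gives \eqref{E:posnu}. From now on we write $g=g^-$.

\step{2) Persistent fronts.}
Call a negative $i$-front \emph{persistent} if a chain of consecutive negative $i$-fronts leads from it to time $s$. By (b) this chain is unique, and we call it the \emph{path} of the front. Two paths that meet coincide afterwards.

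Let $P(\tau)$ be the total strength of the negative $i$-fronts at time $\tau$ that are not persistent. At an interaction point, either all the negative $i$-fronts involved are persistent, and $\Delta P=0$, or none is, and $\Delta P=\Delta V_i^-$. Since $P(s)=0$, we have $P(t)\le\mu([t,s])$.

Discard each $I_m$ that contains no persistent front at time $t$. Shrink each of the others to the smallest closed interval containing its persistent fronts. By \eqref{E:g}, this lowers $\sum_mg_t(I_m)$ by at most $P(t)$. We may therefore assume that $I_m=[a_m(t),b_m(t)]$, where
\[
a_1(\tau)\le b_1(\tau)\le a_2(\tau)\le\dots\le b_M(\tau),\qquad t\le\tau\le s,
\]
are paths. Let $E(\tau)$ be the set of these at most $2M$ points, and let $J_m(\tau)=(a_m(\tau),b_m(\tau))$. The sets $E(\tau),J_1(\tau),\dots,J_M(\tau)$ are pairwise disjoint.

\step{3) The functional.}
For a front $\beta$ of a family other than $i$, let $\ell_{m,\beta}$ be the length of the part of $J_m$ that it has still to cross:
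\[
\ell_{m,\beta}=
\begin{cases}
|J_m\cap(x_\beta,+\infty)|&\text{if }j_\beta>i,\\
|J_m\cap(-\infty,x_\beta)|&\text{if }j_\beta<i.
\end{cases}
\]
For $\tau\in[t,s)$ without interactions, define
\[
L_m=|J_m|+\kappa\sum_{j_\beta\ne i}|\sigma_\beta|\,\ell_{m,\beta},\qquad
h_m=g_\tau(J_m)-\frac{2\eps}k,\qquad
e_m=h_m-\frac{L_m}{k(s-\tau)} .
\]
Since $\kappa V\le1$, we have $|J_m|\le L_m\le2|J_m|$. With $v_\tau^\pm\ge0$ the positive and negative parts of $v_\tau$, set
\begin{equation}\label{E:Psi}
\Psi(\tau)=v^-_\tau\big(E(\tau)\big)+\sum_m\max\{e_m(\tau),0\}.
\end{equation}
The intervals $I_m$ are disjoint and their endpoints carry negative fronts. Hence $\sum_m g_t(I_m)=v_t^-(E(t))+\sum_m g_t(J_m(t))$, and
\[
\Psi(t)\ge\sum_mg_t(I_m)-CR.
\]
No interaction occurs at time $s$. So, for $\tau$ near $s$, each $J_m(\tau)$ is either empty or of length bounded away from zero, and in both cases $e_m(\tau)<0$ eventually. Thus
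\[
\Psi(s-)=v_s^-\big(E(s)\big)\le S_{2M}(s).
\]
It remains to show that $\Psi$ does not decrease between interaction times, and that $\Delta\Psi(\tau)\ge-C\mu(\{\tau\})$ at each interaction time $\tau$.

\step{4) Between interactions.}
Here $v^-_\tau(E)$ and $h_m$ are constant, and $L_m$ is affine. Suppose that $e_m(\tau)>0$. Then $h_m>0$ and $J_m\neq\emptyset$. By (a) and \eqref{E:speed},
\[
\dot b_m-\dot a_m\le\lambda_i(u(\tau,b_m-))-\lambda_i(u(\tau,a_m+))+2\eps\le-kh_m+C_1w_\tau(J_m).
\]
If the front $\beta$ lies in $J_m$, then $\dot\ell_{m,\beta}\le-c$ by (F2). Otherwise $\ell_{m,\beta}$ is identically $0$ or identically $|J_m|$. Hence, for some $\theta\in[1,2]$,
\[
\dot L_m\le\theta\,(\dot b_m-\dot a_m)-\kappa c\,w_\tau(J_m)\le-kh_m,
\]
because $\kappa c=2C_1$. It follows that
\[
\dot e_m=-\frac{\dot L_m}{k(s-\tau)}-\frac{L_m}{k(s-\tau)^2}\ge\frac{e_m}{s-\tau}>0 .
\]
So $\max\{e_m,0\}$ is nondecreasing, and so is $\Psi$.

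\step{5) At an interaction.}
Let $(\tau,y)$ be an interaction point. Put $\gamma=\mu(\{\tau\})$ and $A=\{m:e_m(\tau-)>0\}$. Then
\begin{equation}\label{E:jump}
\Delta\Psi\ge\Delta\Big(v^-(E)+\sum_{m\in A}g(J_m)\Big)-\sum_{m\in A}\frac{\Delta L_m}{k(s-\tau)} .
\end{equation}
The length $\ell_{m,\beta}$ depends on $\beta$ only through its family and position. Therefore $\Delta L_m\le\kappa\gamma|J_m|\le\kappa\gamma L_m(\tau-)$. By the definition of $A$, the last sum in \eqref{E:jump} is at most
\[
\kappa\gamma\sum_{m\in A}h_m(\tau-)\le\kappa\gamma V\le\gamma .
\]
For the first term on the right of \eqref{E:jump}, recall that $g=v^--v^+-C_0|v|^2$ on open intervals. There are two cases.

If $y\notin E(\tau)$, then $v^-(E)$ does not change, and the fronts involved lie all in the same $J_m$ or all outside $\bigcup_mJ_m$. At most one $g(J_m)$ changes, and by at most $(1+2C_0V)\gamma$.

If $y\in E(\tau)$, a path goes through the interaction point. The only negative $i$-front that leaves belongs to $E$, and its strength is at least the total strength of all negative $i$-fronts that enter, minus $\gamma$. Since $E$ and the $J_m$ are disjoint, $v^-(E)+\sum_{m\in A}v^-(J_m)$ decreases by at most $\gamma$. The other $i$-fronts that leave are positive, and by (c) their total strength is at most $\gamma$. So $\sum_{m\in A}\big(v^+(J_m)+C_0|v|(J_m)^2\big)$ increases by at most $(1+2C_0V)\gamma$.

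In both cases $\Delta\Psi\ge-C\gamma$, and \eqref{E:negnu} follows.
\end{proof}

\subsection{Passage to the limit}
We restore the index $\nu$, and write $g_t^{\nu,\pm}$ for the quantities \eqref{E:g}. The next lemma concerns a single time and does not use the equation.

\begin{lemma}\label{L:cover}
Assume that no $u^\nu$ has an interaction at time $t$, that $u^\nu(t)\to u(t)$ almost everywhere, and that $\rho_t^\nu$ converges weakly$^*$ to a measure $\rho$. Fix a sign, a Borel set $B$ and $\delta>0$. Then there are disjoint compact intervals $I_1,\dots,I_M$, independent of $\nu$, such that $\sum_m|I_m|\le|B|+\delta$ and, for all large $\nu$,
\[
g^{\nu,\pm}_t(I_m)\le\delta\quad\text{for each }m,\qquad
\sum_mg_t^{\nu,\pm}(I_m)\ge v^\pm_{i,\cont}(t)(B)-C\delta .
\]
\end{lemma}

\begin{proof}
We omit $t$. By (F1), $|Du^\nu|\le C\rho^\nu$, so $|Du|\le C\rho$. Also $\rho(\R)\le1$. Let $Z$ be a countable dense set of points at which $u^\nu\to u$ and which are not atoms of $\rho$ or of any $\rho^\nu$. The measure $v_{i,\cont}$ vanishes on countable sets. By the Hahn decomposition and inner regularity, there is thus a compact set $K\subset B$, containing no point of $Z$ and no atom of $\rho$, with
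\[
\pm v_i(K)=\pm v_{i,\cont}(K)\ge v_{i,\cont}^\pm(B)-\delta .
\]
Cut the line at points of $Z$ into cells of length less than $\eta$, keep the cells that meet $K$, and shrink them slightly. This covers $K$ by finitely many disjoint intervals $I_m=[a_m,b_m]$ with endpoints in $Z$. As $\eta\downarrow0$, the $\eta$-neighbourhood of $K$ decreases to $K$. Moreover $\sup_{x\in K}\rho([x-\eta,x+\eta])\to0$, because $K$ is compact and contains no atom of $\rho$. We can therefore fix $\eta$ so that
\[
\sum_m|I_m|\le|K|+\delta,\qquad|v_i|\Big(\bigcup_mI_m\setminus K\Big)\le\delta,\qquad\rho(I_m)<\delta\quad\text{for each }m .
\]
Since $\rho^\nu(I_m)\to\rho(I_m)$, we have $g^{\nu,\pm}(I_m)\le\delta$ for large $\nu$. Since $l_i$ is Lipschitz,
\[
\big|l_i(u(a_m))\cdot\big(u(b_m)-u(a_m)\big)-v_i(I_m)\big|\le C\rho(I_m)^2 .
\]
Comparing with \eqref{E:lin} gives $\limsup_\nu|g^{\nu,\pm}(I_m)\mp v_i(I_m)|\le C\rho(I_m)^2$. To conclude, sum over $m$ and use $\sum_m\rho(I_m)^2\le\delta$ and $\pm\sum_mv_i(I_m)\ge v^\pm_{i,\cont}(B)-2\delta$.
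\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:est}]
Let $S$ and $\mu$ be given by \eqref{E:Smu}, and fix $0<t<s$ and $B$. Replace $u^\nu(\tau)$ by $u^\nu(\tau+\theta_\nu)$, where $0<\theta_\nu\to0$ is so small that $u^\nu$ has no interaction in $(t,t+\theta_\nu]\cup(s,s+\theta_\nu]$. This changes neither $S_M^\nu(t)$ and $S_M^\nu(s)$ nor the limits $u$ and $\mu$. So we may assume that no $u^\nu$ has an interaction at $t$ or $s$.

Fix $n\in\N$. Pass to a subsequence along which $S_n^\nu(t)$ tends to its upper limit, denoted by $S_n(t)$, and the hypotheses of Lemma~\ref{L:cover} hold at both $t$ and $s$. Given $\delta>0$, let $I_1,\dots,I_M$ be the intervals of that lemma for the time $t$ and the negative sign.

For each $\nu$, consider the positions of the (at most $n$) fronts counted in $S^\nu_n(t)$. Apply \eqref{E:negnu} to these one-point intervals, together with those $I_m$ that contain none of them. The points contribute $S_n^\nu(t)$ to the left-hand side. At most $n$ of the $I_m$ are left out, and each costs at most $\delta$. Hence, for large $\nu$,
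\begin{multline*}
S_n^\nu(t)+v^-_{i,\cont}(t)(B)-(C+n)\delta\\
\le S^\nu_{2(M+n)}(s)+C\Big\{\frac{|B|+\delta}{s-t}+\mu^\nu([t,s])+(M+n)\eps_\nu\Big\}.
\end{multline*}
Let $\nu\to\infty$. As $M+n$ is fixed, $\limsup_\nu S^\nu_{2(M+n)}(s)\le S(s)$. As $[t,s]$ is compact, $\limsup_\nu\mu^\nu([t,s])\le\mu([t,s])$. The resulting inequality no longer involves $M$, and letting $\delta\to0$ gives
\[
S_n(t)+v^-_{i,\cont}(t)(B)\le S(s)+C\Big\{\frac{|B|}{s-t}+\mu([t,s])\Big\}.
\]
Taking the supremum over $n$ proves \eqref{E:neg}.

For \eqref{E:pos}, apply \eqref{E:posnu} to the intervals of Lemma~\ref{L:cover} for the time $s$ and the positive sign. Then let $\nu\to\infty$ and $\delta\to0$, in this order.
\end{proof}

\appendix
\section{Table of notations}

\noindent
\begin{tabular}{@{}lp{0.72\textwidth}@{}}
$v_i(t)$, $v_{i,\cont}(t)$ & the $i$-th wave measure of $u(t)$ and its non-atomic part\\
$v^\nu_t$ & the signed measure of the $i$-fronts of $u^\nu(t)$\\
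$w^\nu_t$, $\rho^\nu_t$ & the strengths of the other fronts, and of all fronts\\
$V$, $\eps_\nu$ & the bound on the total strength, and the accuracy of $u^\nu$\\
$V_j^{\nu,\pm}$ & the total strength of the positive or negative $j$-fronts\\
$\mu^\nu$, $\mu$ & the variation in time of the $V_j^{\nu,\pm}$, and its weak$^*$ limit\\
$S_M^\nu$, $S$ & the strength of the $M$ strongest $i$-shocks, and the limit \eqref{E:Smu}\\
$g_t^\pm(I)$ & the net positive or negative $i$-waves in $I$, see \eqref{E:g}\\
$k$, $c$ & the constants of genuine nonlinearity and of speed separation
\end{tabular}

\begin{thebibliography}{99}

\bibitem{AD}
L.~Ambrosio and C.~De~Lellis,
\emph{A note on admissible solutions of 1D scalar conservation laws and 2D Hamilton--Jacobi equations},
J. Hyperbolic Differ. Equ. \textbf{1} (2004), 813--826.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
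Oxford University Press, 2000.

\bibitem{ACM}
F.~Ancona, L.~Caravenna and A.~Marson,
\emph{SBV regularity of entropy solutions for hyperbolic systems of balance laws with general flux function},
arXiv:2409.06087.

\bibitem{BJ}
P.~Baiti and H.~K.~Jenssen,
\emph{On the front-tracking algorithm},
J. Math. Anal. Appl. \textbf{217} (1998), 395--404.

\bibitem{BC}
S.~Bianchini and L.~Caravenna,
\emph{SBV regularity for genuinely nonlinear, strictly hyperbolic systems of conservation laws in one space dimension},
Comm. Math. Phys. \textbf{313} (2012), 1--33; arXiv:1111.6246.

\bibitem{BY}
S.~Bianchini and L.~Yu,
\emph{SBV-like regularity for general hyperbolic systems of conservation laws in one space dimension},
Rend. Istit. Mat. Univ. Trieste \textbf{44} (2012), 439--472.

\bibitem{Bressan}
A.~Bressan,
\emph{Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem},
Oxford University Press, 2000.

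\bibitem{BCol}
A.~Bressan and R.~M.~Colombo,
\emph{Decay of positive waves in nonlinear systems of conservation laws},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 133--160.

\bibitem{BLY}
A.~Bressan, T.-P.~Liu and T.~Yang,
\emph{$L^1$ stability estimates for $n\times n$ conservation laws},
Arch. Ration. Mech. Anal. \textbf{149} (1999), 1--22.

\bibitem{Dafermos}
C.~M.~Dafermos,
\emph{Wave fans are special},
Acta Math. Appl. Sin. Engl. Ser. \textbf{24} (2008), 369--374.

\bibitem{GL}
J.~Glimm and P.~D.~Lax,
\emph{Decay of solutions of systems of nonlinear hyperbolic conservation laws},
Mem. Amer. Math. Soc. \textbf{101} (1970).

\bibitem{Liu}
T.-P.~Liu,
\emph{The deterministic version of the Glimm scheme},
Comm. Math. Phys. \textbf{57} (1977), 135--148.

\bibitem{Robyr}
R.~Robyr,
\emph{SBV regularity of entropy solutions for a class of genuinely nonlinear scalar balance laws with non-convex flux function},
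J. Hyperbolic Differ. Equ. \textbf{5} (2008), 449--475.

\end{thebibliography}

\end{document}
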